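\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Om}{\overline{\Omega}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of Heintze--Karcher rigidity]{A short proof of rigidity in the substatic Heintze--Karcher inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borghini, Fogagnolo and Pinamonti showed that equality in the substatic Heintze--Karcher inequality forces a warped product structure. We give a short, self-contained proof, which follows one conformal vector field out of the horizon. It does not need their regularity assumption on $\na\na f/f$, so their rigidity and Alexandrov theorems in warped products become immediate consequences.
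\end{abstract}

\maketitle

\section{Introduction and main statements}

A bounded domain $\Omega\subset\R^n$ whose smooth boundary $\Sigma$ has mean curvature $\HH>0$ satisfies
\[
\frac{n-1}{n}\int_\Sigma\frac{1}{\HH}\,d\sigma\geq|\Omega|,
\]
with equality only for balls. This is the Heintze--Karcher inequality \cite{HK}, in the form that Ros \cite{Ros} derived from Reilly's formula \cite{Rei}. Brendle \cite{Bre} found a weighted version in a class of warped products, and Li--Xia \cite{LX} extended it to substatic manifolds.

A connected Riemannian manifold $(M,g)$ of dimension $n\geq2$ is \emph{substatic}, with potential $f\geq0$, if
\[
Q:=f\,\Ric-\na\na f+\Delta f\,g\geq0 .
\]
It has \emph{horizon boundary} if $\partial M=\{f=0\}$ is compact and minimal, and $\na f\neq0$ there. Both $g$ and $f$ are smooth up to $\partial M$. Let $N$ be a nonempty union of components of $\partial M$. A smooth closed hypersurface $\Sigma\subset M\setminus\partial M$ is \emph{homologous} to $N$ if $\Sigma\sqcup N=\partial\Omega$ for a relatively compact open set $\Omega$. It is \emph{strictly mean-convex} if $\HH>0$ for the normal pointing out of $\Omega$. For such $\Sigma$ the inequality, with the constant found by Fogagnolo--Pinamonti \cite{FP}, is
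\begin{equation}\label{HK}
\frac{n-1}{n}\int_\Sigma\frac{f}{\HH}\,d\sigma\geq\int_\Omega f\,d\mu+c_N\int_N|\na f|\,d\sigma,
\qquad c_N=\frac{n-1}{n}\,\frac{I}{J},
\end{equation}
where, writing $\nu=\na f/|\na f|$ near $N$,
\begin{equation}\label{IJ}
I=\int_N|\na f|\,d\sigma,\qquad
J=\int_N|\na f|\,\frac{\Delta f-\na\na f(\nu,\nu)}{f}\,d\sigma .
\end{equation}
The last quotient always extends smoothly to $N$, see Section~\ref{sec:prelim}.

Borghini, Fogagnolo and Pinamonti \cite[Theorem 1.1]{BFP} characterized the equality case under the additional hypothesis
\begin{equation}\label{holder}
\frac{\na\na f}{f}\in C^{0,\alpha}\quad\text{up to }\partial M .
\end{equation}
We prove their theorem, together with the inequality itself, without using \eqref{holder}.

\begin{theorem}\label{thm:main}
Let $(M,g)$ be substatic with connected horizon boundary $N$, and let $\Sigma$ be a connected, strictly mean-convex hypersurface homologous to $N$. Then $J>0$ and \eqref{HK} holds. Equality occurs if and only if $(\Om,g)$ is isometric to a warped product
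\begin{equation}\label{model}
\Big([s_0,s_1]\times N,\ \frac{ds\otimes ds}{f(s)^2}+s^2g_N\Big),
\end{equation}
where $s_0>0$, $g_N$ is a metric on $N=\{s=s_0\}$, and the potential $f$ depends only on $s$.
\end{theorem}

Condition \eqref{holder} can fail in a warped product. For this reason the next two statements, which are \cite[Theorem 1.2 and Corollary 1.3]{BFP}, originally required a second and longer argument. Here they follow directly from Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:warped}
Let $M=[s_0,\overline s)\times N$, with $g=f(s)^{-2}ds\otimes ds+s^2g_N$, be substatic with potential $f$ and connected horizon boundary $N$. A connected, strictly mean-convex hypersurface homologous to $N$ that attains equality in \eqref{HK} is a slice $\{s=s_1\}$.
\end{theorem}

\begin{corollary}\label{cor:cmc}
In a manifold as in Theorem~\ref{thm:warped}, every connected hypersurface of constant mean curvature homologous to $N$ is a slice.
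\end{corollary}

Brendle \cite[Theorem 1.1]{Bre} had reached this conclusion under a further curvature condition, called (H4), and Li--Xia \cite[Theorem 1.5]{LX} for Einstein cross sections.

As in \cite{BFP}, we start from the solution $u$ of the torsion problem of Li--Xia. In \cite{BFP}, the noncompact metric $f^{-2}g$ is split by means of Tashiro's theorem \cite{Tas}. A null direction of $Q$ then gives an ODE for the angular derivatives of $f$, which is analyzed at infinity, and a classification of substatic warped products concludes the proof. We work instead on the compact manifold $(\Om,g)$ with
\[
X=u\na f-f\na u,\qquad \theta=\tfrac12\,d|X|^2-fX^\flat .
\]
In the equality case $X$ is conformal, and a two-line computation involving no curvature gives
\[
\Lie_X\theta=3f\theta .
\]
Since $X$ is transverse to the horizon and $\theta$ vanishes there, $\theta$ vanishes everywhere. This yields \eqref{model} with the explicit coordinate $s=|X|$.

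If \eqref{holder} fails, $u$ may contain a term of order $f\log f$, but $X$ is still $C^1$ and the argument is unchanged. This observation replaces the proof of Theorem~\ref{thm:warped} in \cite[Section 4]{BFP}, which needs Brendle's inequality, the long-time smoothness and embeddedness of a normal flow, and an analysis of umbilic hypersurfaces. The only outside tool we use is linear Schauder theory \cite[Chapters 5 and 6]{GT}.

Several ingredients are borrowed. The integral estimate in Proposition~\ref{prop:ineq} is due, under \eqref{holder}, to \cite{LX} and \cite{FP}, and we include a brief derivation. The idea of propagating the symmetry of $f$ from the horizon comes from \cite{BFP}, and our equation for $\theta$ is an invariant counterpart of their ODE. The field $X$ also appears in a rigidity proof of Bai--Xia \cite{BX} in Euclidean space with density. The passage from a closed conformal field to a warped product is classical \cite{Tas,Mon}.

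\subsection*{Further remarks}
Theorem~\ref{thm:general} below allows disconnected $N$ and $\Sigma$, and recovers items (i) and (iii) of \cite[Theorem 3.1]{BFP}. We exclude components of $\Omega$ that do not meet the horizon, which are the subject of item (ii) there, because on them $f$ need not be radial. For instance, in hyperbolic space with $f=\cosh\operatorname{dist}(o,\cdot)$, every geodesic ball attains equality by the Minkowski formula, whether or not it is centered at $o$.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} collects elementary facts on horizons and warped products. Section~\ref{sec:split} proves Theorem~\ref{thm:main}, and Section~\ref{sec:warped} deduces Theorem~\ref{thm:warped} and Corollary~\ref{cor:cmc}. The torsion problem is solved in the Appendix.

\section{Horizons and warped products}\label{sec:prelim}

A collar of $N$ has coordinates $(t,p)\in[0,\ep_0)\times N$ with $t=f$. If $w$ vanishes on $N$, then
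\begin{equation}\label{division}
\frac{w}{f}(t,p)=\int_0^1(\partial_tw)(\tau t,p)\,d\tau ,
\end{equation}
so division by $f$ costs one derivative. The level sets $N_\ep=\{f=\ep\}$ in the collar have normal $\nu=\na f/|\na f|$, and their mean curvature satisfies $|\na f|\,\HH=\Delta f-\na\na f(\nu,\nu)$. Since $N$ is minimal, $\HH/f$ extends smoothly to $N$ by \eqref{division}. Thus $J$ is well defined, and
\begin{equation}\label{J}
J=\int_N|\na f|^2\,\frac{\HH}{f}\,d\sigma .
\end{equation}

In a warped product \eqref{model}, let $r$ be the distance from $N$. Then $g=dr\otimes dr+s(r)^2g_N$ and $f=ds/dr$. The slices have mean curvature $(n-1)f/s$, and the field $Y=s\,\partial_r$ satisfies $\na Y=f\,\mathrm{Id}$. The following lemma is the usual application of the Minkowski formula, as in \cite{Bre}.

\begin{lemma}\label{lem:mink}
Let $\Sigma$ be homologous to $N$. Suppose that $\Om$ lies in a disjoint union of warped products \eqref{model}, one over each component of $N$, and that $s/|\na f|$ is constant on $N$ (which is automatic if $N$ is connected). If $\HH$ is locally constant on $\Sigma$, then $\HH\neq0$, $c_N>0$, and equality holds in \eqref{HK}.
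\end{lemma}

\begin{proof}
Write $s=a|\na f|$ on $N$. By \eqref{J} we have $J=(n-1)I/a$, so $c_N=a/n$. Integrating the tangential divergence of $Y$ over a component $S$ of $\Sigma$ gives $(n-1)\int_Sf\,d\sigma=\HH\int_S\langle Y,\nu\rangle\,d\sigma$. Hence $\HH\ne0$, and
\[
(n-1)\int_\Sigma\frac f\HH\,d\sigma=\int_\Sigma\langle Y,\nu\rangle\,d\sigma
=n\int_\Omega f\,d\mu+\int_Ns\,d\sigma=n\int_\Omega f\,d\mu+n\,c_NI .\qedhere
\]
\end{proof}

\section{Splitting along a conformal field}\label{sec:split}

Connectedness plays no role in the argument, so we prove the following more general form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:general}
Let $(M,g)$ be substatic with horizon boundary, and let $\Sigma$ be strictly mean-convex and homologous to a union $N=N_1\sqcup\dots\sqcup N_l$ of components of $\partial M$. Suppose that every component of $\Om$ meets both $N$ and $\Sigma$. Then $J>0$ and \eqref{HK} holds. Equality occurs if and only if
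\begin{itemize}
\item[(i)] $\Om$ is a disjoint union of warped products \eqref{model}, one over each $N_j$, and
\item[(ii)] the value of $s/|\na f|$ on $N_j$ does not depend on $j$.
\end{itemize}
\end{theorem}

These hypotheses are in force throughout the section. For $a>0$, consider the problem
\begin{equation}\label{torsion}
\Delta u-\frac{\Delta f}{f}\,u=-n\ \text{ in }\Omega,\qquad u=a\ \text{ on }N,\qquad u=0\ \text{ on }\Sigma .
\end{equation}
We write $\na^\top$ and $\Delta^{\!\top}$ for the intrinsic gradient and Laplacian of a hypersurface.

\begin{lemma}\label{lem:exist}
Problem \eqref{torsion} has a solution $u\in C^0(\Om)\cap C^\infty(\Om\setminus N)$ such that
\begin{itemize}
\item[(a)] $X=u\na f-f\na u$ extends to a $C^1$ field on $\Om$, with $X=a\na f$ on $N$;
\item[(b)] on $N_\ep$, both $\na^\top u$ and $\Delta^{\!\top}u$ tend to zero uniformly as $\ep\to0$.
\end{itemize}
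\end{lemma}

Under \eqref{holder}, Schauder theory gives $u\in C^{2,\alpha}(\Om)$, and (a) and (b) are evident. The Appendix contains a proof for the general case. On $\Om\setminus N$ we set
\[
\varphi=\frac uf,\qquad E=\varphi\,\na\na f-\na\na u-g .
\]
Then $X=-f^2\na\varphi$, the equation in \eqref{torsion} says that $\tr E=0$, and for every vector $V$
\begin{equation}\label{DX}
\na_VX=fV+fE(V)+V(u)\na f-V(f)\na u .
\end{equation}
The last two terms form a skew-symmetric endomorphism, so
\begin{equation}\label{LXg}
\Lie_Xg=2f(g+E),\qquad \dive X=nf .
\end{equation}

\subsection{The inequality}

\begin{proposition}\label{prop:ineq}
We have $J>0$, and \eqref{HK} holds. If it is an equality, then $E=0$ for the choice $a=nc_N$.
\end{proposition}

\begin{proof}
From $\dive\na\na v=d\Delta v+\Ric(\na v,\cdot)$ and $\na u-\varphi\na f=f\na\varphi$ we get
\[
\dive E=\dive E-d\tr E=\na\na f(\na\varphi,\cdot)-\Delta f\,d\varphi-f\,\Ric(\na\varphi,\cdot)=f^{-2}Q(X,\cdot).
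\]
Together with \eqref{LXg}, this gives
\begin{equation}\label{div}
\dive\big(E(X)\big)=f|E|^2+f^{-2}Q(X,X)\geq f|E|^2 .
\end{equation}
We integrate \eqref{div} over $\Omega\cap\{f>\ep\}$. On a hypersurface with unit normal $\nu$, put $\xi=\langle X,\nu\rangle$. Since $\tr E=0$ and $\Delta v-\na\na v(\nu,\nu)=\Delta^{\!\top}v+\HH\,\partial_\nu v$, we have
\[
E(\nu,\nu)=n-1-\frac\HH f\,\xi+\Delta^{\!\top}u-\varphi\,\Delta^{\!\top}f .
\]
On $\Sigma$ we have $u=0$, $X=\xi\nu$ and $\HH>0$, so
\[
E(X,\nu)=(n-1)\xi-\frac\HH f\,\xi^2\leq(n-1)^2\frac f\HH-(n-1)\xi .
\]
Moreover $\int_\Sigma\xi\,d\sigma=n\int_\Omega f\,d\mu+aI$, by \eqref{LXg} and (a). On $N_\ep$ we have $\Delta^{\!\top}f=0$ and $X=\xi\nu-f\na^\top u$, so
\[
E(X,\nu)=(n-1)\xi-\frac\HH f\,\xi^2+\xi\,\Delta^{\!\top}u-fE(\na^\top u,\nu).
\]
By (a) and \eqref{LXg}, $fE$ is bounded and $\xi\to a|\na f|$ as $\ep\to0$. By (b) and \eqref{J}, the integral of $E(X,\nu)$ over $N_\ep$ therefore tends to $(n-1)aI-a^2J$. As $\nu$ points inward along $N_\ep$, we obtain
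\begin{equation}\label{deficit}
\int_\Omega f|E|^2d\mu\leq(n-1)^2\int_\Sigma\frac f\HH\,d\sigma-n(n-1)\int_\Omega f\,d\mu-2(n-1)aI+a^2J .
\end{equation}
The right-hand side is thus nonnegative for every $a>0$. Since $I>0$, letting $a\to\infty$ shows that $J>0$. For $a=(n-1)I/J=nc_N$, the right-hand side of \eqref{deficit} is $n(n-1)$ times the difference of the two sides of \eqref{HK}. The remaining claims follow.
\end{proof}

\subsection{The equality case}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If (i) and (ii) hold, then $\Sigma$ is a union of slices, and Lemma~\ref{lem:mink} gives equality. Conversely, assume equality and take $a=nc_N>0$. By Proposition~\ref{prop:ineq} we have $E=0$, so
\begin{equation}\label{conf}
\Lie_Xg=2fg,\qquad \Lie_XX^\flat=2fX^\flat,\qquad X(|X|^2)=2f|X|^2 ,
\end{equation}
where $X^\flat=g(X,\cdot)$.

\smallskip
\emph{Step 1: the flow lines issuing from $N$ fill $\Om$.}
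Along $N$ the field $X=a\na f$ points strictly inward, so the flow line $\gamma_p$ starting at $p\in N$ never returns to $N$. Along it $|X|$ is nondecreasing, hence $X(\varphi)=-|X|^2/f^2$ is bounded above by a negative constant. But $\varphi$ is bounded below, since it tends to $+\infty$ at $N$. So $\gamma_p$ reaches $\Sigma$ at a finite time $T(p)$. There $X$ is nonzero and normal to $\Sigma$, and therefore $T$ is $C^1$. The map $(t,p)\mapsto\gamma_p(t)$, on the compact set $\{0\le t\le T(p)\}$, is then an injective local $C^1$ diffeomorphism taking boundary to boundary. Its image is open and closed in $\Om$ and contains $N$, so it is all of $\Om$. In particular $X$ has no zeros.

\smallskip
\emph{Step 2: the form $\theta=\frac12d|X|^2-fX^\flat$ vanishes.}
Pairing \eqref{DX} with $X$, and then using $f\,du=u\,df-X^\flat$, we find
\begin{equation}\label{theta}
\theta=X(f)\,du-X(u)\,df,\qquad f\theta=|X|^2df-X(f)X^\flat .
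\end{equation}
In the first formula the component of $du$ along $df$ cancels, so $\theta\to0$ at $N$ by (b). By \eqref{conf} and the second formula, away from $N$ we have
\begin{align*}
\Lie_X\theta&=d\big(f|X|^2\big)-X(f)X^\flat-2f^2X^\flat\\
&=\big(|X|^2df-X(f)X^\flat\big)+2f\theta=3f\theta .
\end{align*}
Since $\Lie_Xg^{-1}=-2fg^{-1}$, this gives $X(|\theta|^2)=4f|\theta|^2$. Along each $\gamma_p$ this is a linear ODE with initial value zero. Hence $\theta=0$.

\smallskip
\emph{Step 3: the splitting.}
Put $s=|X|$. Step 2 and \eqref{theta} give
\begin{equation}\label{ds}
s\,ds=fX^\flat,\qquad s^2df=X(f)X^\flat .
\end{equation}
Consider the component of $\Om$ swept out from $N_j$, and let $\pi$ be its projection onto $N_j$ along the flow lines. As $X$ is normal to its two boundary components, $s$ takes constant values $s_0$ and $s_1$ on them, and it increases strictly along the flow lines. So $(s,\pi)$ identifies this component with $[s_0,s_1]\times N_j$. The level sets of $s$ are then connected, and \eqref{ds} shows that $f=f(s)$. The tensor
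\[
\hat g=s^{-2}g-s^{-4}X^\flat\otimes X^\flat
\]
satisfies $\hat g(X,\cdot)=0$ and, by \eqref{conf}, $\Lie_X\hat g=0$. Hence $\hat g=\pi^*g_{N_j}$, where $g_{N_j}=s_0^{-2}g|_{TN_j}$. By \eqref{ds}, this reads
\[
g=\frac{ds\otimes ds}{f(s)^2}+s^2g_{N_j},
\]
which is (i). The flow lines, parametrized by arc length $r$, are thus the geodesics normal to $N_j$, so in the coordinate $r$ the identification is smooth up to $N_j$. Finally $s=a|\na f|$ on all of $N$, which is (ii).
\end{proof}

\section{Rigidity in substatic warped products}\label{sec:warped}

\begin{proof}[Proof of Theorem~\ref{thm:warped}]
By Theorem~\ref{thm:main}, the geodesics leaving $N$ orthogonally all reach $\Sigma$ after the same length $r_1$, and their endpoints cover $\Sigma$. In the given warped product these geodesics are the radial lines. So $\Sigma$ is the slice $\{r=r_1\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cmc}]
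By Lemma~\ref{lem:mink}, equality holds in \eqref{HK} and its right-hand side is positive. Hence the constant $\HH$ is positive, and Theorem~\ref{thm:warped} applies.
\end{proof}

\appendix
\section*{Appendix: Proof of Lemma~\ref{lem:exist}}

Fix $\alpha\in(0,1)$, let $L=\Delta-\Delta f/f$, and let $C^{2,\alpha}_0$ be the space of functions in $C^{2,\alpha}(\Om)$ that vanish on $\partial\Omega$. We first show that $L\colon C^{2,\alpha}_0\to C^{0,\alpha}(\Om)$ is an isomorphism. By Schauder theory, $\Delta$ is one. By \eqref{division}, the map $w\mapsto w/f$ is bounded from $C^{2,\alpha}_0$ to $C^{1,\alpha}(\Om)$, hence compact into $C^{0,\alpha}(\Om)$. By the Fredholm alternative it is enough to check that $L$ is injective. If $Lw=0$ and $v=w/f$, then $\dive(f^2\na v)=fLw=0$. Multiplying by $v$ and integrating gives $\int_\Omega f^2|\na v|^2d\mu=0$. Since $v=0$ on $\Sigma$, which meets every component of $\Om$, we get $w=0$.

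Now choose smooth functions $\chi$ and $b$ on $\Om$, both vanishing near $\Sigma$, such that $\chi=1$ near $N$ and
\[
b\,|\na f|^2=a\,\Delta f,\qquad\langle\na b,\na f\rangle=0\qquad\text{on }N .
\]
These conditions prescribe only the value and the normal derivative of $b$ on $N$. Let $u_0=a\chi+bf\log f$. Near $N$,
\[
Lu_0=\frac{b|\na f|^2-a\Delta f}{f}+b\,\Delta f+2\langle\na b,\na f\rangle
+\Big(\Delta b+\frac{2\langle\na b,\na f\rangle}{f}\Big)f\log f .
\]
Both quotients are smooth by \eqref{division}, so $Lu_0\in C^{0,\alpha}(\Om)$. Let $w\in C_0^{2,\alpha}$ solve $Lw=-n-Lu_0$. Then $u=u_0+w$ solves \eqref{torsion}, and it is smooth on $\Om\setminus N$ by elliptic regularity.

Write $u=z+bf\log f$, where $z=a\chi+w\in C^{2,\alpha}(\Om)$ equals $a$ on $N$. Then
\[
X=z\na f-f\na z-bf\,\na f-f^2\log f\,\na b ,
\]
which proves (a). On $N_\ep$ we have $u=z+(\ep\log\ep)\,b$. In the collar coordinates this converges to the constant $a$ in $C^2(N)$, which proves (b). \qed

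\begin{thebibliography}{BFP24}

\bibitem[BX26]{BX} J. Bai and C. Xia, \emph{Alexandrov's theorem in the anti-Gaussian space: a Reilly-formula approach}, arXiv:2611.06406.

\bibitem[BFP24]{BFP} S. Borghini, M. Fogagnolo and A. Pinamonti, \emph{The equality case in the substatic Heintze--Karcher inequality}, Arch. Ration. Mech. Anal. \textbf{248} (2024), no.~6. Our references are to the July 2023 version, arXiv:2307.04253.

\bibitem[Bre13]{Bre} S. Brendle, \emph{Constant mean curvature surfaces in warped product manifolds}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{117} (2013), 247--269.

\bibitem[FP22]{FP} M. Fogagnolo and A. Pinamonti, \emph{New integral estimates in substatic Riemannian manifolds and the Alexandrov theorem}, J. Math. Pures Appl. \textbf{163} (2022), 299--317.

\bibitem[GT01]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Classics in Mathematics, Springer, 2001.

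\bibitem[HK78]{HK} E. Heintze and H. Karcher, \emph{A general comparison theorem with applications to volume estimates for submanifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{11} (1978), 451--470.

\bibitem[LX19]{LX} J. Li and C. Xia, \emph{An integral formula and its applications on sub-static manifolds}, J. Differential Geom. \textbf{113} (2019), 493--518.

\bibitem[Mon99]{Mon} S. Montiel, \emph{Unicity of constant mean curvature hypersurfaces in some Riemannian manifolds}, Indiana Univ. Math. J. \textbf{48} (1999), 711--748.

\bibitem[Rei77]{Rei} R. C. Reilly, \emph{Applications of the Hessian operator in a Riemannian manifold}, Indiana Univ. Math. J. \textbf{26} (1977), 459--472.

\bibitem[Ros87]{Ros} A. Ros, \emph{Compact hypersurfaces with constant higher order mean curvatures}, Rev. Mat. Iberoamericana \textbf{3} (1987), 447--453.

\bibitem[Tas65]{Tas} Y. Tashiro, \emph{Complete Riemannian manifolds and some vector fields}, Trans. Amer. Math. Soc. \textbf{117} (1965), 251--275.

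\end{thebibliography}

\end{document}
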